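\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{On the non-vanishing of the contact invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every irreducible toroidal L-space carries, with either orientation,
a contact structure whose Ozsv\'ath--Szab\'o invariant is non-zero. This determines
which rational homology sphere graph manifolds carry such a structure.
\end{abstract}
\maketitle

%----------------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------------

Some closed oriented 3-manifolds have no positive tight contact structure. Etnyre
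and Honda \cite{EH} found the first one, and Lisca and Stipsicz \cite{LS} showed that
the only Seifert fibered examples are the manifolds $M_n$, $n\geq1$, obtained by
$(2n-1)$-surgery on the positive $(2,2n+1)$-torus knot. In the other direction, an
irreducible manifold has a tight contact structure if its first Betti number is
positive, by Gabai \cite{Gabai} and Eliashberg and Thurston \cite{ET}, or if it
contains an incompressible torus, by Colin \cite{Colin01} and Honda, Kazez and
Mati\'c \cite{HKM02}.

Ozsv\'ath and Szab\'o \cite{OS05} attached to a contact structure $\xi$ on $Y$ a
class $c(\xi)\in\HF(-Y)$ which vanishes when $\xi$ is overtwisted. The condition
$c(\xi)\neq0$ is strictly stronger than tightness. It excludes Giroux torsion
\cite{GHV}, and it is the hypothesis under which knot Floer homology sharpens the
Bennequin inequality \cite{Hedden}. So the existence problem has a finer form:
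which 3-manifolds carry a contact structure with non-zero invariant? Among rational
homology spheres, such structures are known on manifolds with a cooriented taut
foliation \cite{OS04} and on the small Seifert spaces other than the $M_n$
\cite{LS,Matkovic}. Recently Li, Wan and Zhou \cite{LWZ} found them on all negative
surgeries on knots in $S^3$.

Toroidal manifolds are where the two forms of the problem come apart. The
constructions in \cite{Colin01,HKM02} prove tightness by a gluing theorem which says
nothing about $c(\xi)$, and they produce infinite families by adding Giroux torsion,
which kills it. If the manifold is an L-space, there is also no cooriented taut
foliation to fall back on \cite{OS04}. We settle this case.

\begin{thm}\label{thm:main}
Let $Y$ be a closed, oriented, irreducible L-space which contains an incompressible
torus. Then $Y$ and $-Y$ both carry positive contact structures with non-zero
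Ozsv\'ath--Szab\'o invariant.
\end{thm}

The geometric pieces of $Y$ may be Seifert fibered or hyperbolic. When there are no
hyperbolic pieces we obtain a complete answer.

\begin{cor}\label{cor:graph}
Let $Y$ be an oriented rational homology sphere whose prime summands are graph
manifolds. The following are equivalent.
\begin{enumerate}
\item $Y$ carries a positive contact structure with non-zero invariant.
\item $Y$ carries a positive tight contact structure.
\item No prime summand of $Y$ is orientation-preservingly diffeomorphic to one of
the $M_n$.
\end{enumerate}
\end{cor}

Indeed, (1) implies (2) by \cite{OS05}, and (2) implies (3) by \cite{LS} and the
prime decomposition of tight structures \cite{Colin97}. The invariant is
multiplicative under connected sum, so to deduce (1) from (3) we may assume $Y$ is
irreducible. If $Y$ is not an L-space, it has a cooriented taut foliation
\cite{BC,HRRW}, and a contact approximation \cite{Bowden,KR} has non-zero invariant
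\cite{OS04}. If $Y$ is a toroidal L-space, use Theorem~\ref{thm:main}. Otherwise $Y$
is an L-space which fibers over $S^2$ with at most three singular fibers. Then it
has a Stein fillable structure \cite{Gompf} unless it has the form
$M(-1;r_1,r_2,r_3)$. In that case it has a tight structure by \cite{LS}, and every
tight structure on it has non-zero invariant by \cite{Matkovic}.

We do not settle the existence problem for hyperbolic manifolds, and the manifolds
in Theorem~\ref{thm:main} were already known to have tight structures. What is new
is that Floer homology detects one. We also leave open the toroidal non-L-spaces
with a hyperbolic piece. The L-space conjecture predicts that these have taut
foliations, and if so, the conclusion of Theorem~\ref{thm:main} holds for every
irreducible toroidal rational homology sphere.

Several ideas in the proof have earlier sources. Passing from a sutured hierarchy of
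a knot exterior to a contact structure on a negative surgery is the plan of
\cite{LWZ} for knots in $S^3$. Our use of stabilization maps follows
\cite{Golla,EVZ}. A manifold split along a torus was described as a surgery on a
connected sum of knots in \cite{RR}. Thickening a solid torus until the boundary of
a Seifert surface has twisting number zero is a technique from \cite{EH}.

%----------------------------------------------------------------------------
\section{Contact topology preliminaries}
%----------------------------------------------------------------------------

We use convex surface theory as developed in \cite{Honda}. Contact structures are
positive and cooriented. All Floer homology groups have coefficients in
$\F=\Z/2$, and an {\em L-space} is a rational homology sphere $Y$ with
$\dim\HF(Y)=|H_1(Y)|$.

\subsection{Slopes and solid tori}\label{sec:slopes}
Let $K$ be a knot in an oriented rational homology sphere $Y_0$, with exterior $X$,
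meridian $\mu$ and a chosen longitude $\ell$. The curve $p\mu+q\ell$ has
{\em slope} $p/q$, and $X(r)$ is the Dehn filling of slope $r$. Let $\lambda\in\Q$
be the slope of the rational longitude, and put $d=|H_1(Y_0)|$. For an integer
$n\neq\lambda$ we have
\[
|H_1(X(n))|=d\,|n-\lambda|,
\]
and the trace of $n$-surgery is negative definite exactly when $n<\lambda$.

In these coordinates a standard neighborhood of a Legendrian knot with twisting
number $n$ has dividing curves of slope $n$. For a real number $a$, let $U_a$ be the
standard neighborhood of a transverse knot in which the concentric tori have linear
characteristic foliations, with slopes increasing from $-\infty$ at the core to $a$
on the boundary. It is tight. We need two facts from the classification of tight
solid tori \cite{Giroux,Honda}.

\begin{itemize}
\item A tight solid torus whose convex boundary has dividing slope $a\in\Q$ contains,
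for every rational $a'<a$, a concentric convex torus with two dividing curves of
slope $a'$.
\item Let $f$ and $k\geq2$ be integers. A solid torus with two dividing curves of
slope $f+\frac1k$ has exactly two tight structures, and they differ only in
coorientation. (Each is a standard neighborhood of a Legendrian knot with twisting
number $f$, together with one basic slice.)
\end{itemize}

\subsection{Legendrian curves on convex surfaces}\label{sec:legendrian}
A closed curve $C$ on a convex surface $F$, disjoint from the dividing set
$\Gamma_F$, is {\em non-isolating} if every component of
$F\setminus(\Gamma_F\cup C)$ has $\Gamma_F$ in its closure. Such a curve can be made
Legendrian by a small isotopy of $F$, and it then has twisting number zero relative
to $F$. One can also fold $F$ along it, which creates two new dividing curves
parallel to $C$.

Conversely, suppose a Legendrian curve $C$ on a closed surface has twisting number
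zero relative to that surface. Then the surface can be made convex keeping $C$
fixed, and $C$ is disjoint from the resulting dividing set. See \cite{Honda} for all
of these statements.

\subsection{Sutured invariants}\label{sec:sutured}
A contact structure $\zeta$ on a balanced sutured manifold $(M,\gamma)$, with convex
boundary divided by $\gamma$, has an invariant $EH(\zeta)\in SFH(-M,-\gamma)$
\cite{HKM09}. It is homogeneous for the grading by relative Spin$^c$ structures.
Attaching a contact manifold along the boundary induces a {\em gluing map} on these
groups \cite{HKM08}. Gluing maps respect the grading, and they commute with the maps
induced by surgery in the interior of $M$ \cite{Juhasz16}. A dividing set is
{\em $\partial$-parallel} if it consists of arcs which cut off disjoint half-disks
along the boundary.

\begin{thm}[Honda--Kazez--Mati\'c {\cite[Section 6]{HKM09}}]\label{thm:HKM}
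A taut balanced sutured manifold carries a contact structure with $EH\neq0$. Suppose
$(M',\gamma')$ is obtained by decomposing $(M,\gamma)$ along a connected surface $F$
with non-empty boundary, each component of which meets $\gamma$. Then a contact
structure on $(M',\gamma')$ with $EH\neq0$ glues up to one on $(M,\gamma)$ with
$EH\neq0$, in which $F$ is convex with $\partial$-parallel dividing set.
\end{thm}

Return to the knot exterior $X$. For $n\in\Z\cup\{\infty\}$ let $\gamma_n$ be a pair
of sutures of slope $n$, and put
\[
S_n=SFH(-X,-\gamma_n).
\]
This group has the same dimension as the knot Floer homology $\HFK$ of the core of
$X(n)$ \cite{Juhasz06}. Its gradings form an affine copy of $H_1(X)$. For $n\in\Z$,
a contact structure $\zeta$ on $(X,\gamma_n)$ extends, by a standard neighborhood of
a Legendrian knot, to a contact structure $\widehat\zeta$ on $Y_0$.

\subsection{Two exact triangles}\label{sec:triangles}
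Let $n\in\Z$. The two basic slices with boundary slopes $n$ and $n-1$ give gluing
maps $\psi_\pm$, each of which lies in a bypass exact triangle \cite{EVZ}
\begin{equation}\label{eq:bypass}
S_n\xrightarrow{\ \psi_\pm\ }S_{n-1}\longrightarrow S_\infty\longrightarrow S_n .
\end{equation}
The relative Euler classes of the two slices are dual to $\pm\mu$. So the grading
shifts of the two maps differ by $[\mu]$, and we label them so that the shift of
$\psi_+$ is that of $\psi_-$ plus $[\mu]$.

Next, let $m$ be a curve of slope $\infty$ on a torus in $X$ parallel to
$\partial X$. Surgery on $m$ with the torus framing turns $X$ into $Y_0\#V$, where
$V$ is a solid torus with boundary $\partial X$ and meridian $\mu$. Since
$(V,\gamma_n)$ is a product sutured manifold, the connected sum formula
\cite{Juhasz06} gives
\[
SFH(-(Y_0\#V),-\gamma_n)=\HF(-Y_0)\otimes SFH(-V,-\gamma_n)=\HF(-Y_0).
\]
Changing the framing of $m$ by one gives $X$ again, with the sutures twisted along
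$\mu$. Thus the surgery map $G_n$ lies in a surgery exact triangle \cite{GW}
\begin{equation}\label{eq:surgery}
S_{n+1}\longrightarrow S_n\xrightarrow{\ G_n\ }\HF(-Y_0)\longrightarrow S_{n+1}.
\end{equation}

\begin{lemma}\label{lem:G}
We have $G_n(EH(\zeta))=c(\widehat\zeta\,)$ and $G_{n-1}\circ\psi_\pm=G_n$.
\end{lemma}

\begin{proof}
Realize $m$ as a Legendrian ruling curve in an invariant collar of $\partial X$. It
meets the dividing set twice, so surgery with the torus framing is contact
$(+1)$-surgery. By \cite{BS}, this surgery has the same effect as attaching a contact
2-handle along $\mu$ and then a contact 1-handle. The result is the connected sum of
$(Y_0,\widehat\zeta\,)$ with the tight structure on $(V,\gamma_n)$. The map induced
by contact $(+1)$-surgery preserves $EH$ \cite{HKM09}, which gives the first formula.

Gluing commutes with surgery, so
$G_{n-1}\circ\psi_\pm=(\mathrm{id}\otimes\varphi_\pm)\circ G_n$, where $\varphi_\pm$
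is the map for the same basic slice attached to $V$. The third term in the bypass
triangle for $\varphi_\pm$ is the homology of a solid torus with meridional sutures,
which is zero. Hence $\varphi_\pm$ is an isomorphism between one-dimensional vector
spaces over $\F$, and the second formula follows.
\end{proof}

\subsection{Symplectic handles}
The surgeries we need will not in general be Legendrian surgeries on $K$, so we use
a different kind of handle.

\begin{thm}[Gay \cite{Gay}]\label{thm:gay}
Let $f$ be an integer, and suppose that in $(Y_0,\xi_0)$ the knot $K$ is the core of
a copy of $U_b$ with $b>f$. Then the trace of $f$-surgery on $K$ has a symplectic
form for which $(Y_0,\xi_0)$ is strongly concave and $X(f)$ is weakly convex for some
contact structure $\xi$.
\end{thm}

\begin{lemma}\label{lem:handle}
In Theorem~\ref{thm:gay}, suppose also that $Y_0$ is an L-space, that $f\neq\lambda$,
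and that $c(\xi_0)\neq0$. Then $c(\xi)\neq0$.
\end{lemma}

\begin{proof}
Since $X(f)$ is a rational homology sphere, the symplectic form can be modified in a
collar so that this end is strongly convex \cite{OO,Eliashberg}. By Echeverria's
theorem \cite{Echeverria}, the monopole Floer map of the resulting strong cobordism
takes the monopole contact class of $\xi$ to that of $\xi_0$. By \cite{Taubes,CGH},
the monopole class of a contact structure vanishes if and only if the image $c^+$ of
its Ozsv\'ath--Szab\'o class in $HF^+$ does. For an L-space the map $\HF\to HF^+$ is
injective, so $c^+(\xi_0)\neq0$. Therefore $c^+(\xi)\neq0$, and so $c(\xi)\neq0$.
\end{proof}

\subsection{L-space slopes}
A knot in an L-space is {\em Floer simple} if its $\HFK$ has the same dimension as
$\HF$ of the ambient manifold. For a rational homology solid torus $M$, let
$\mathcal L^\circ(M)$ be the interior, in the set of rational slopes, of the set of
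slopes which give L-space fillings.

\begin{thm}[Rasmussen--Rasmussen \cite{RR}]\label{thm:RR}
A slope $s$ lies in $\mathcal L^\circ(M)$ if and only if $M(s)$ is an L-space in
which the core of the filling is Floer simple. If $\mathcal L^\circ(M)$ is non-empty,
then its complement is the set of rational points of a closed arc in the circle of
real slopes. This arc has rational endpoints, may be a single point, and contains
the rational longitude.
\end{thm}

\begin{thm}[Hanselman--Rasmussen--Watson \cite{HRW}]\label{thm:HRW}
Let $X_1$ and $X_2$ be rational homology solid tori with incompressible boundary,
glued along their boundaries. Then $X_1\cup X_2$ is an L-space if and only if every
slope lies in $\mathcal L^\circ(X_1)$ or in $\mathcal L^\circ(X_2)$.
\end{thm}

%----------------------------------------------------------------------------
\section{Thickening a Floer simple knot}\label{sec:thick}
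%----------------------------------------------------------------------------

In this section $Y_0$ is an L-space and $K\subset Y_0$ is a Floer simple knot whose
exterior $X$ is irreducible and is not a solid torus. We want a contact structure on
$Y_0$ which has non-zero invariant and in which $K$ has a very thick neighborhood.
We first show that, when the twisting number is low enough, filling in $K$ never
kills the invariant.

\begin{lemma}\label{lem:fill}
There is an integer $n_0<\lambda$ with the following property. If $n\leq n_0$ and
$\zeta$ is a contact structure on $(X,\gamma_n)$ with $EH(\zeta)\neq0$, then
$c(\widehat\zeta\,)\neq0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:RR} the slope $\infty$ lies in the open set
$\mathcal L^\circ(X)$. Choose $n_0$ so that $n_0+1<\lambda$ and every integer
$n\leq n_0+1$ lies in $\mathcal L^\circ(X)$. For such $n$ the core of $X(n)$ is a
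Floer simple knot in an L-space. Hence
\[
\dim S_n=d(\lambda-n),\qquad \dim S_\infty=\dim\HF(-Y_0)=d .
\]
Moreover, the knot Floer homology of this core has dimension one over each Spin$^c$
structure on $X(n)$. So $S_n$ has dimension at most one in each grading.

Now fix $n\leq n_0$. In each of the triangles (\ref{eq:bypass}) and
(\ref{eq:surgery}), the dimension of the second group is the sum of the dimensions
of the first and third. It follows that $\psi_+$ and $\psi_-$ are injective and that
$G_n$ is surjective.

Translation by $[\mu]$ divides the gradings of $S_n$ into
$|H_1(X)/\langle\mu\rangle|=d$ orbits. Let $e$ and $e'$ be non-zero homogeneous
elements whose gradings lie in the same orbit. After exchanging them if necessary,
the grading of $e'$ is that of $e$ plus $k[\mu]$ for some $k\geq0$. Then
$\psi_+^k(e)$ and $\psi_-^k(e')$ are non-zero elements of $S_{n-k}$ in the same
grading, so they are equal. By Lemma~\ref{lem:G},
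\[
G_n(e)=G_{n-k}(\psi_+^ke)=G_{n-k}(\psi_-^ke')=G_n(e').
\]

Thus $G_n$ takes a single value on the non-zero homogeneous elements of each orbit.
There are at most $d$ such values and they span the $d$-dimensional space
$\HF(-Y_0)$, so none of them is zero. Since $EH(\zeta)$ is homogeneous,
$c(\widehat\zeta\,)=G_n(EH(\zeta))\neq0$.
\end{proof}

Lemma~\ref{lem:fill} leaves us free to choose $\zeta$. A choice adapted to a Seifert
surface lets us enlarge the neighborhood of $K$ all the way to the slope $\lambda$.

\begin{lemma}\label{lem:thick}
There is a contact structure $\xi_0$ on $Y_0$ with $c(\xi_0)\neq0$ in which some
tubular neighborhood of $K$ has convex boundary with dividing slope $\lambda$.
\end{lemma}

\begin{proof}
Let $F$ be an incompressible, Thurston norm minimizing surface representing a
generator of $H_2(X,\partial X)\cong\Z$. We may assume that its boundary components
are coherently oriented curves of slope $\lambda$, and, since $H_2(X)=0$, that it has
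no closed components. Each component of $F$ then represents a positive multiple of
the generator, so $F$ is connected. It is not a disk, because $X$ is irreducible and
is not a solid torus.

Fix $n\leq n_0$, and make $\partial F$ meet $\gamma_n$ minimally. Since
$n\neq\lambda$, every component of $\partial F$ meets $\gamma_n$. Decomposing
$(X,\gamma_n)$ along $F$ leaves one suture in each annulus of
$\partial X\setminus\partial F$, parallel to the core of that annulus. This is the
usual sutured manifold complementary to $F$, and it is taut by our choice of $F$.
Theorem~\ref{thm:HKM} gives a contact structure $\zeta$ on $(X,\gamma_n)$ with
$EH(\zeta)\neq0$ in which $F$ is convex with $\partial$-parallel dividing set. Put
$\xi_0=\widehat\zeta$. By Lemma~\ref{lem:fill}, $c(\xi_0)\neq0$. In particular
$\xi_0$ is tight.

Let $C\subset F$ be a curve parallel to one component of $\partial F$, lying just
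beyond the dividing arcs at that component. If $\partial F$ is disconnected, then
$C$ is non-isolating. If $\partial F$ is connected, then $F$ has positive genus. In
that case we first fold $F$ along a non-separating curve disjoint from $C$ and from
the dividing set, after which $C$ is non-isolating. Either way, we can make $C$
Legendrian with twisting number zero relative to $F$.

Choose a torus $T'$ parallel to $\partial X$ which contains $C$ and is transverse to
$F$ along $C$. The two surfaces induce the same framing on $C$, so $C$ has twisting
number zero relative to $T'$. Make $T'$ convex keeping $C$ fixed. Its dividing curves
are essential, since $\xi_0$ is tight, and they are disjoint from $C$. They therefore
have slope $\lambda$, and $T'$ bounds the required neighborhood.
\end{proof}

\begin{lemma}\label{lem:surgery}
For every integer $f<\lambda$, the manifold $X(f)$ carries a contact structure with
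non-zero invariant.
\end{lemma}

\begin{proof}
Take $\xi_0$ as in Lemma~\ref{lem:thick}, and choose $k\geq2$ with
$a=f+\frac1k<\lambda$. By the first fact in Section~\ref{sec:slopes}, the
neighborhood given by Lemma~\ref{lem:thick} contains a concentric solid torus $N$
whose convex boundary has two dividing curves of slope $a$.

Fix $b$ with $f<b<a$. A small perturbation of the boundary of $U_a$ gives a tight
solid torus which has two dividing curves of slope $a$ and still contains $U_b$. By
the second fact in Section~\ref{sec:slopes}, once the characteristic foliations on
the boundaries are matched, $N$ is isomorphic to this model up to coorientation.
Hence, after an isotopy, $K$ is the core of a copy of $U_b$ in $(Y_0,\xi_0)$. Now
apply Theorem~\ref{thm:gay} and Lemma~\ref{lem:handle}.
\end{proof}

%----------------------------------------------------------------------------
\section{The torus}
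%----------------------------------------------------------------------------

We now use the incompressible torus to prove Theorem~\ref{thm:main}. Each slope on
the torus presents $Y$ as an integral surgery on a connected sum of two knots. To
apply Lemma~\ref{lem:surgery} we need the two knots to be Floer simple and the
surgery to be negative. We will see that the second condition holds on exactly one
of two complementary arcs of slopes, and that the first can be met on either arc.

Let $Y$ be as in Theorem~\ref{thm:main}, and let $T\subset Y$ be an incompressible
torus. Since $Y$ is an irreducible rational homology sphere, $T$ separates it into
irreducible rational homology solid tori $X_1$ and $X_2$ with incompressible
boundary. Let $\lambda_i\in H_1(T)$ be the rational longitude of $X_i$. These two
classes form a basis of $H_1(T;\Q)$, because $H_1(Y;\Q)=0$. Their slopes cut the
circle of real slopes into two open arcs, which we call $I$ and $I'$.

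\subsection{Reducing surgeries}
Let $J\subset T$ be an essential simple closed curve, of slope $s$, and let $X$ be
its exterior in $Y$. Then
\[
X=X_1\cup_A X_2,
\]
where $A=T\cap X$ is an annulus whose core has slope $s$. Let $K_i$ be the core of
the filling $X_i(s)$. The union above is the standard decomposition of the exterior
of the knot
\[
K=K_1\#K_2\ \subset\ Y_0=X_1(s)\#X_2(s),
\]
for suitable orientations of $K_1$ and $K_2$, and the meridian of $K$ is a component
of $\partial A$. In other words, surgery on $J$ with the framing given by $T$
produces $Y_0$, and $K$ is the dual knot. Since this surgery is integral, $Y=X(f)$
for an integral slope $f$ on $K$.

\begin{lemma}\label{lem:irreducible}
The manifold $X$ is irreducible and is not a solid torus.
\end{lemma}

\begin{proof}
The annulus $A$ is incompressible in both $X_1$ and $X_2$, and these manifolds are
irreducible. So $X$ is irreducible, and $\pi_1(X_1)$ injects into $\pi_1(X)$. In
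particular $\pi_1(X)$ contains $\pi_1(T)\cong\Z^2$.
\end{proof}

\subsection{The sign of the surgery}
If $s\in I\cup I'$, then $Y_0$ is a rational homology sphere. As before, let
$\lambda$ be the slope of the rational longitude of $K$.

\begin{lemma}\label{lem:sign}
For one of the two arcs $I$ and $I'$, we have $f<\lambda$ for every rational slope
$s$ in that arc.
\end{lemma}

\begin{proof}
Write $[J]=x\lambda_1+y\lambda_2$ in $H_1(T;\Q)$. The product $xy$ is positive on one
of the two arcs and negative on the other.

Let $J_i$ be a copy of $J$ pushed into $X_i$. The self-linking number of $J$ in the
framing given by $T$ is the rational linking number $\lk(J_1,J_2)$. Over $\Q$, the
curve $J_1$ is homologous in $X_1$ to $y\lambda_2$, and $J_2$ is homologous in $X_2$
to $x\lambda_1$. Hence
\[
\lk(J_1,J_2)=\kappa\,xy,
\]
where $\kappa$ is the linking number of $\lambda_2$, pushed into $X_1$, with
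$\lambda_1$, pushed into $X_2$. The second of these curves bounds a rational 2-chain
which crosses a collar of $T$ as a vertical annulus and is closed up deeper in
$X_1$. So $\kappa=\pm\lambda_1\cdot\lambda_2$. This number is non-zero and does not
depend on $s$.

On the arc where $\kappa xy>0$, the trace of the surgery from $Y$ to $Y_0$ is
positive definite. The trace of the dual surgery, from $Y_0$ to $Y$, is the same
4-manifold with the opposite orientation. It is therefore negative definite, which
means that $f<\lambda$.
\end{proof}

\subsection{Choosing the slope}
It remains to make $K$ Floer simple without leaving the good arc.

\begin{lemma}\label{lem:gap}
Each of the arcs $I$ and $I'$ contains a slope in
$\mathcal L^\circ(X_1)\cap\mathcal L^\circ(X_2)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:HRW}, every rational slope lies in $\mathcal L^\circ(X_1)$ or in
$\mathcal L^\circ(X_2)$. As $\lambda_i\notin\mathcal L^\circ(X_i)$, both sets are
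non-empty. Let $B_i$ be the closed arc complementary to $\mathcal L^\circ(X_i)$ given
by Theorem~\ref{thm:RR}. No rational slope lies in both $B_1$ and $B_2$. If two closed
arcs meet, then their intersection contains an endpoint of one of them, and here the
endpoints are rational. So $B_1$ and $B_2$ are disjoint.

The closure of $I$ is connected and meets both $B_1$ and $B_2$, at $\lambda_1$ and
$\lambda_2$ respectively. It therefore cannot be covered by these two disjoint closed
sets. The uncovered part is a non-empty open subset of $I$, and so it contains a
rational slope. The same argument applies to $I'$.
\end{proof}

This is the step which fails for the $M_n$. They too are L-spaces split by a torus,
but one side is a solid torus, so Theorem~\ref{thm:HRW} does not apply. In fact the
two arcs $B_i$ touch, and there is a gap on only one side.

\subsection{The end of the proof}
By Lemmas~\ref{lem:sign} and~\ref{lem:gap}, there is a slope
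$s\in\mathcal L^\circ(X_1)\cap\mathcal L^\circ(X_2)$ for which $f<\lambda$. By
Theorem~\ref{thm:RR}, each $X_i(s)$ is an L-space in which $K_i$ is Floer simple. The
connected sum formulas for $\HF$ and $\HFK$ \cite{OS11} show that $Y_0$ is an L-space
in which $K=K_1\#K_2$ is Floer simple. Together with Lemma~\ref{lem:irreducible},
this verifies the hypotheses of Section~\ref{sec:thick}. Lemma~\ref{lem:surgery} now
gives a positive contact structure with non-zero invariant on $X(f)=Y$.

Finally, $-Y$ is also an irreducible toroidal L-space, so the same argument applies
to it. It uses a slope from the other arc. This proves Theorem~\ref{thm:main}. \qed

\end{document}
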